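\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mt}{\mathcal M^{\mathrm{trop}}}
\newcommand{\En}{\mathcal E}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
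\DeclareMathOperator{\im}{Im}

\title{Positivity determines tropical $\psi$ numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In positive genus, the intersection numbers of tropical $\psi$ classes depend on
choices and need not agree with the algebraic ones. We show that one positivity
condition removes the ambiguity in every genus. The Witten--Kontsevich numbers are
the only normalized solution of the string and dilaton equations for which the
tropical height divisors, defined by the electrical energy of metric graphs, have
non-negative volume. We deduce a numerical correspondence theorem with no
realizability hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Cavalieri, Gross and Markwig \cite{CGM} defined $\psi$ classes for families of
tropical curves of any genus. Their classes obey the formulas behind the string
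and dilaton equations. They are nevertheless far from determined: on families of
genus-one curves with the same underlying piecewise linear space, $\psi_1$ can
have any integer degree. The value $1/24$ appears in their examples of algebraic
origin. The purpose of this paper is to find a condition, stated in terms of graphs
alone, that selects the algebraic numbers in all genera.

A \emph{descendant system} is a collection of real numbers
$\langle\tau_{m_1}\cdots\tau_{m_n}\rangle_g$, for $n\ge1$ and $2g-2+n>0$, that are
symmetric in the $m_i$, vanish unless $\sum m_i=3g-3+n$, satisfy the string and
dilaton equations, and have $\langle\tau_0^3\rangle_0=1$. We record it by the
polynomials
\[
V_{g,n}(x_1,\dots,x_n)=\sum_m\langle\tau_{m_1}\cdots\tau_{m_n}\rangle_g
\prod_i\frac{x_i^{m_i}}{m_i!}.
\]
A descendant system has one free parameter in genus one, and one for each partition
of $3g-3$ in genus $g\ge2$. The \emph{algebraic system} $V^{\alg}$ consists of the
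Witten--Kontsevich numbers $\int_{\Mb_{g,n}}\prod\psi_i^{m_i}$ \cite{Wi,Ko}.

Choose \emph{momenta} $a=(a_1,\dots,a_n)$, that is, vectors in a Euclidean space
with sum zero, and feed $a_i$ into the $i$-th leg of a stable graph $G$. Call
capacities $u\in[0,\infty]^{E(G)}$ on the bounded edges \emph{feasible} if the
momenta can be routed through $G$ by a flow $w$ with $\frac12|w_e|^2\le u_e$ for all
$e$. Put
\[
\chi^a_G(u)=\sum_{S\subseteq E(G)}(-1)^{|S|}\,
\one\bigl[\text{$u$ is feasible after setting $u_e=\infty$ for $e\in S$}\bigr].
\]
This function has compact support in $\R_{\ge0}^{E(G)}$. The \emph{height volume}
of $a$ is
\begin{equation}\label{eq:introvol}
\Vol^V_g(a)=\sum_G\frac1{|\Aut G|}\int_{\R_{\ge0}^{E(G)}}\chi_G^a(u)
\prod_{v}V_{\gamma(v),\val(v)}(x_v)\,du .
\end{equation}
Here $G$ runs over the stable graphs of type $(g,n)$, and $\gamma(v)$ is the genus of
the vertex $v$. The list $x_v$ has one entry for each flag at $v$, namely $u_e$ for
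a flag of the edge $e$ and $\frac12|a_i|^2$ for the leg $i$. Up to the factor
$(3g-3+n)!$, formula \eqref{eq:introvol} is the top self-intersection of the
tropical divisor $\frac12\sum|a_i|^2\psi_i-\En_a$, where $\En_a$ is the energy of the
electrical flow on a metric graph.

\begin{introthm}[Theorem \ref{thm:systems}]\label{thm:A}
A descendant system $V$ satisfies $\Vol_g^V(a)\ge0$ for all $g\ge1$ and all momenta
$a$ if and only if $V=V^{\alg}$.
\end{introthm}

The hypothesis involves no algebraic curve and no constant imported from algebraic
geometry. One may therefore \emph{define} tropical descendant integrals, in every
genus, as the unique solution of these inequalities. In genus one, with
$c=\langle\tau_1\rangle_1$, we compute in Example \ref{ex:genusone} that
\[
\Vol_1^V(1,-1)=\tfrac12\bigl(c-\tfrac1{24}\bigr),\qquad
\Vol_1^V(1,1,-2)=-2\bigl(c-\tfrac1{24}\bigr).
\]
In the first formula, $1/24$ is the area of the region $\sqrt{2u_1}+\sqrt{2u_2}<1$.

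The intersection numbers on the boundary strata of a tropical family have no reason
to factor over vertices. To allow for this we introduce \emph{weightings}
(Definition \ref{def:weighting}). A weighting records the $\psi$ numbers of all
strata of a full-dimensional family of $r$-marked curves and of its iterated
universal curves. It is constrained only by forgetful maps and by the genus-zero
theory. Its \emph{degree} is the common weight of the trivalent Mumford curves. It
is \emph{nef} if the height volumes at every vertex of positive genus of every
stratum are non-negative (Definition \ref{def:nef}).

\begin{introthm}[Theorem \ref{thm:weightings}]\label{thm:B}
Let $g,r\ge1$. A nef weighting of type $(g,r)$ and degree $d$ is $d$ times the
algebraic weighting. In particular, if $d\ne0$, then each of its $\psi$ numbers,
divided by $d$, is the corresponding integral over $\Mb_{g,r}$.
\end{introthm}

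This is the analogue, for all genera and all monomials in the $\psi$ classes, of the
ratios $1/24$ found in \cite[Theorems A and B]{CGM}.

The proof has two parts. First, the algebraic height volumes are limits of
intersection numbers of semiample divisors, defined by second-order theta
functions. They are therefore non-negative, and they grow slowly when one coordinate
of the momenta is scaled by $\sqrt t$. Second, a deviation from the algebraic
numbers produces a height volume that grows like $t^k$ with $k>g$. Adding one more
leg, with small momentum $s$, multiplies its leading term by $(g-k)s^2t$. The two
volumes cannot both be non-negative.

\subsection{Context and connections}
Tropical $\psi$ classes in genus zero are due to Mikhalkin \cite{Mik}, and Kerber
and Markwig \cite{KM} showed that their intersection numbers are the algebraic ones.
In higher genus, the closest result is that of Cavalieri and Gross \cite{CG}. They
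start from an algebraic family and show, under hypotheses on its tropicalization,
that its $\psi$ classes tropicalize to those of \cite{CGM}. We start from
combinatorial data and prove that positivity forces them to be algebraic.

The algebraic counterpart of our divisor is the N\'eron--Tate height of
$\sum a_ip_i$. Its degeneration is governed by the energy \cite{HJ,ABBF}, and it is
nef as an adelic line bundle \cite{YZ}. Burgos Gil, Kramer and K\"uhn \cite{BKK}
discovered that on the universal elliptic curve it must be treated as a $b$-divisor,
and the area in Example \ref{ex:genusone} is a form of their correction term. See
\cite{BBHJ} for the role of tropical theta functions in higher genus. Thus the
positivity proved in Section \ref{sec:alg} is known in substance. We give a direct
proof of the version that we need.

The vanishing of the $(g+1)$-st power of the theta divisor is a well-known source of
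tautological relations, which extend to $\Mb_{g,n}$ as the double ramification
relations \cite{CJ}. Clader, Grushevsky, Janda and Zakharov \cite{CGJZ} derive from
them boundary formulas for monomials in $\psi$ classes, and Janda and Wang \cite{JW}
obtain a recursion for intersection numbers. Our Lemma \ref{lem:span} adapts the
strategy of \cite{CGJZ}. These works use \emph{equations} proved by algebraic
geometry. The new point here is that \emph{inequalities} suffice. The factor $g-k$ is
the one in the Lefschetz $\mathfrak{sl}_2$-action on a Jacobian, which Yin \cite{Yin}
applies to tautological rings. Our use of its sign is modeled on the classification
of unitary representations of $SU(2)$.

\subsection{Future directions}
Our results are numerical. We do not construct affine structures in the sense of
\cite{CGM}, and it would be interesting to express nefness of heights as a local
condition on such a structure. We also use algebraic geometry to prove that a
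positive system exists, and as the point of comparison in proving that it is unique.
A direct proof that the KdV solution has non-negative height volumes would, by
Theorem \ref{thm:A}, give a new proof of Witten's conjecture.

\subsection{Structure of the paper}
Section \ref{sec:def} defines weightings and their height volumes. Section
\ref{sec:alg} treats the algebraic weighting. Section \ref{sec:rigid} shows that a
positive weighting which is algebraic on the boundary is algebraic everywhere.
Section \ref{sec:corr} deduces Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Glossary of notation}
We work over $\mathbb C$, and cohomology has real coefficients.
\[
\begin{array}{cl}
\Mb_{g,n},\ \Mt_{g,n}&\text{algebraic and tropical moduli spaces, of dimension $N=3g-3+n$;}\\
E(G),\ T_v&\text{bounded edges of a stable graph $G$, flags at a vertex $v$;}\\
\sigma_G&\text{the cone $\R_{\ge0}^{E(G)}$ of edge lengths $\ell=(\ell_e)$;}\\
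G/S&\text{the graph obtained by contracting $S\subseteq E(G)$;}\\
\xi_G&\text{the gluing map $\prod_v\Mb_{\gamma(v),\val(v)}\to\Mb_{g,n}$;}\\
\lambda&\text{the determinant of the Hodge bundle, and its class.}
\end{array}
\]
A stable graph is \emph{Mumford} if all its vertices have genus zero. Momenta are
\emph{scalar} if they lie in $\R$.

\section{Weightings and height volumes}\label{sec:def}

\subsection{Weightings}
Fix $g,r\ge1$. In a stable graph of type $(g,n)$ with $n\ge r$, the legs $1,\dots,r$
are called \emph{fixed} and the others \emph{free}.

\begin{definition}\label{def:weighting}
A \textbf{weighting of type $(g,r)$} assigns to each stable graph $G$ of type
$(g,n)$, $n\ge r$, a real polynomial $V_G$ with one variable $x_\alpha$ for each flag
$\alpha$, subject to the following conditions.
\begin{enumerate}[label=(W\arabic*),start=0]
\item $V_G$ is homogeneous of degree $3\gamma(v)-3+\val(v)$ in the variables $x_v$ at
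each vertex $v$. The assignment is invariant under isomorphisms of graphs and under
relabeling of the free legs.
\item Let $\star$ be a free leg at $v$ whose removal leaves a stable graph $G'$, and
let $T'_v=T_v\setminus\{\star\}$. Then
\[
V_G\big|_{x_\star=0}=\sum_{\alpha\in T'_v}\int_0^{x_\alpha}V_{G'}\,dx_\alpha,\qquad
\frac{\partial V_G}{\partial x_\star}\Big|_{x_\star=0}=(2\gamma(v)-2+|T'_v|)\,V_{G'}.
\]
\item Let $\star$ be a free leg at a trivalent vertex of genus zero, and let $G'$ be
obtained by removing $\star$ and stabilizing. Then $V_G=V_{G'}$.
\item Let $G'$ be obtained by replacing a vertex $v$ of genus zero with a trivalent
tree. Then $V_G=V^{\alg}_{0,\val(v)}(x_v)\,V_{G'}$.
\end{enumerate}
\end{definition}

One should think of $V_G$ as the integral of $\exp(\sum x_\alpha\psi_\alpha)$ over the
stratum $G$. Condition (W1) consists of the string and dilaton equations, (W2) is
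compatibility with stabilization, and (W3) is the genus-zero theory of \cite{KM}. The
polynomials $V^{\alg}_{0,n}$ are determined by the string equation, so they are shared
by all descendant systems.

If $G$ is trivalent and Mumford, then $V_G$ is a constant. Any two such graphs of
type $(g,n)$ are linked by moves that contract a non-loop edge and resolve the
resulting four-valent vertex \cite{Ca}. By (W3) and (W2), the constant is
independent of $G$ and $n$. We call it the \textbf{degree} of $V$.

\begin{example}\label{ex:product}
A descendant system gives a weighting of degree one and of any type $(g,r)$, by
$V_G=\prod_vV_{\gamma(v),\val(v)}(x_v)$. The algebraic system gives the
\textbf{algebraic weighting} $V^{\alg}$.
\end{example}

\subsection{Concave functions on $\Mt_{g,n}$}
A function $f$ on $\Mt_{g,n}$ is a collection of functions $f_G$ on the cones
$\sigma_G$ that is compatible with isomorphisms and edge contractions.

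\begin{definition}
The function $f$ is \textbf{admissible with bound $C$} if for each $G$ there is a
non-empty compact set $Z_G\subseteq[0,C]^{E(G)}$ with
$f_G(\ell)=\min_{u\in Z_G}u\cdot\ell$. In that case we put
\[
P_G=\{u\mid u\cdot\ell\ge f_G(\ell)\text{ for all }\ell\in\sigma_G\}
=\operatorname{conv}(Z_G)+\R_{\ge0}^{E(G)}
\]
and, for $u\in\R_{\ge0}^{E(G)}$,
\[
\chi^f_G(u)=\sum_{S\subseteq E(G)}(-1)^{|S|}\,\one_{P_{G/S}}\bigl(u|_{E(G)\setminus S}\bigr).
\]
\end{definition}

The set $P_{G/S}$ is a coordinate projection of $P_G$. If $u_e\ge C$, the terms
indexed by $S$ and $S\cup\{e\}$ cancel for each $S\not\ni e$. Hence $\chi^f_G$ is
supported in $[0,C]^{E(G)}$. Non-negative combinations of admissible functions are
admissible.

Let $a$ be momenta in $\R^q$. A \emph{flow} on $G$ assigns a vector $w_\alpha\in\R^q$
to each flag, in such a way that leg $i$ carries $a_i$, the two flags of an edge carry
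opposite vectors, and the sum at each vertex is zero. The \textbf{energy} is
\[
\En_a(\ell)=\min_w\ \frac12\sum_{e\in E(G)}\ell_e|w_e|^2 .
\]
Every flow on $G/S$ lifts to $G$, so $\En_a$ is a function on $\Mt_{g,n}$. Removing
directed cycles from a scalar flow does not increase any $|w_e|$, and it leads to a
flow bounded by $\sum|a_i|$. Applying this in each coordinate shows that $\En_a$ is
admissible, and that the convex set of feasible capacities is closed. This set is
therefore $P_G$, and $\chi_G^{\En_a}$ is the function $\chi^a_G$ of the introduction.

The energy of $a$ is the sum of the energies of its $q$ scalar coordinates. For
scalar momenta it is a quadratic form in $a$. Hence $\En_a$ is a linear function of
the Gram matrix $(a_i\cdot a_j)$.

\subsection{Height volumes}

\begin{definition}
The \textbf{height volume} of momenta $a=(a_1,\dots,a_n)$, $n\ge r$, with respect to
a weighting $V$ of type $(g,r)$ is
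\[
\Vol^V(a)=\sum_G\frac1{|\Aut G|}\int\chi^a_G(u)\,V_G(x)\,du,
\]
where $x_\alpha=u_e$ on both flags of an edge $e$, and $x_i=\frac12|a_i|^2$ on leg
$i$. The weighting is \textbf{positive} if $\Vol^V(a)\ge0$ for all $n$ and $a$.
\end{definition}

Let $G$ be a stable graph of type $(g,n)$, let $v$ be a vertex of positive genus, and
let $\mu$ be a monomial in the variables at the other vertices. Suppose that $H$ is a
stable graph of genus $\gamma(v)$ whose legs are the flags in $T_v$ together with some
new free legs. Write $G[H]$ for the result of substituting $H$ for $v$. Then
\[
V^{G,v,\mu}_H=\text{the coefficient of $\mu$ in }V_{G[H]}
\]
is a weighting of type $(\gamma(v),\val(v))$, since (W0)--(W3) for $H$ follow from
the same conditions for $G[H]$. We call it a \emph{local weighting} of $V$. The
weighting $V$ is one of its own local weightings, and a local weighting of a local
weighting is a local weighting of $V$.

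\begin{definition}\label{def:nef}
A weighting is \textbf{nef} if all its local weightings are positive.
\end{definition}

\begin{example}\label{ex:genusone}
Let $V$ be a descendant system, let $g=1$, and put $c=\langle\tau_1\rangle_1$. If
$G$ has a loop, or a bridge that carries no flow, then $\chi_G^a=0$.

For $a=(1,-1)$, two graphs remain. The graph without bounded edges contributes
$V_{1,2}(\frac12,\frac12)=c/2$. The other graph has two vertices joined by two edges,
and two automorphisms. Its function $\chi^a_G$ is $-1$ on the region
$\sqrt{2u_1}+\sqrt{2u_2}<1$ and zero elsewhere. The region has area $1/24$, so
$\Vol^V(1,-1)=c/2-1/48$.

For $a=(1,1,-2)$, the graph without bounded edges contributes
$V_{1,3}(\frac12,\frac12,2)=61c/8$. The three graphs with a rational tail carrying two
legs and no cycle contribute $-77c/8$. The graphs with a cycle of length two
contribute
\[
-\frac12\sum_{i=1}^3\Bigl(\frac{a_i^6}{120}+\frac{a_i^4}{48}(a_j^2+a_k^2-a_i^2)\Bigr)
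=-\frac1{40},\qquad\{i,j,k\}=\{1,2,3\}.
\]
For the triangle put $L_e=\sqrt{2u_e}$, where edge $2$ joins the vertices of the
first two legs. Then
\[
\chi^a_G=\one[L_1+L_3<2]\cdot\bigl(\one[L_1+L_2<1]+\one[L_2+L_3<1]\bigr),
\]
with integral $13/120$. In total, $\Vol^V(1,1,-2)=1/12-2c$. Both volumes are
non-negative only if $c=1/24$.
\end{example}

\section{The algebraic weighting}\label{sec:alg}

In this section $g,n\ge1$, and $\Vol^{\alg}$ is the height volume for $V^{\alg}$.

\subsection{Classes of concave functions}
For an admissible function $f$, define a class in $H^*(\Mb_{g,n})$ by
\[
X(f)=\sum_G\frac1{|\Aut G|}\,\xi_{G*}\int\chi_G^f(u)
\exp\Bigl(\sum_{e=\{\alpha,\alpha'\}}u_e(\psi_\alpha+\psi_{\alpha'})\Bigr)du .
\]
By the definitions,
\begin{equation}\label{eq:volX}
\Vol^{\alg}(a)=\int_{\Mb_{g,n}}\exp\Bigl(\frac12\sum_i|a_i|^2\psi_i\Bigr)X(\En_a).
\end{equation}
A unimodular subdivision of $\Mt_{g,n}$ defines a smooth modification
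$p\colon\widetilde\M\to\Mb_{g,n}$, whose boundary divisors correspond to the rays. A
function $f$ that is linear on its cones defines a boundary divisor $[f]$, whose
coefficients are the values of $f$ at the primitive ray generators.

\begin{lemma}\label{lem:X}
Let $f$ be admissible.
\begin{enumerate}[(a)]
\item If $f$ is linear on the cones of a unimodular subdivision, then
$X(f)=p_*\exp(-[f])$.
\item If $f$ is the pointwise limit of admissible functions $f_m$ with a common
bound, then $X(f_m)\to X(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The push-forward of a piecewise polynomial class is computed on each cone by
Brion's formula; see \cite[Theorem 2.3]{Br} and \cite[Proposition 76]{PRSS}. It says
that $p_*\exp(-[f])$ is the class of the piecewise power series
\[
F_G(\ell)=\prod_e\ell_e\cdot\sum_\tau\frac{\exp(-f_\tau(\ell))}{d_\tau(\ell)} .
\]
Here $\tau$ runs over the maximal cones subdividing $\sigma_G$, the linear function
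$f_\tau$ agrees with $f$ on $\tau$, and $d_\tau$ is the product of the linear forms
dual to the generators of $\tau$. These cones refine the normal fan of the polyhedron
$P_G$. The vertex formula for exponential integrals over polyhedra \cite{Ba} therefore
identifies the sum with $\int_{P_G}e^{-u\cdot\ell}du$.

The class of a piecewise power series $(F_G)$ on $\Mt_{g,n}$ is
\[
\sum_G\frac1{|\Aut G|}\,\xi_{G*}\Bigl(F_G^\circ\big|_{\ell_e=-\psi_\alpha-\psi_{\alpha'}}\Bigr),
\qquad
F_G^\circ=\frac1{\prod_e\ell_e}\sum_{S\subseteq E(G)}(-1)^{|S|}F_{G/S},
\]
see \cite[Section 6.2]{HMPPS}; the alternating sum extracts the monomials of $F_G$
that involve every edge. Since $1/\ell_e=\int_0^\infty e^{-u_e\ell_e}du_e$, we have
$F^\circ_G=\int\chi_G^f(u)e^{-u\cdot\ell}du$. This proves (a).

(b) The $f_m$ are uniformly Lipschitz, so they converge uniformly on the unit simplex
of $\sigma_G$. Thus the indicator functions of their sets $P_G$ converge at every
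point off the boundary of the set $P_G$ of $f$. All the $\chi^{f_m}_G$ are bounded by
$2^{|E(G)|}$ and supported in one cube, so dominated convergence applies.
\end{proof}

\subsection{Theta divisors}
Let $a\in\Z^n$ be scalar momenta. Define $\vartheta_a$ by the same formula as
$\En_a$, but with the minimum taken only over flows with values in $\frac12\Z$. It is
admissible and rational piecewise linear. The functions $\vartheta_{ma}/m^2$ have a
common bound and converge to $\En_a$ as $m\to\infty$. On a modification
$\widetilde\M$ for which $\vartheta_a$ is linear on cones, put
\[
\Theta_a=\frac12\sum_ia_i^2\psi_i+\frac\lambda4-[\vartheta_a].
\]

We recall some classical facts \cite{Ig}. The $2^g$ second-order theta functions
\[
\theta_\sigma(\tau,z)=\sum_{\nu\in\Z^g+\sigma}\exp(2\pi i\,\nu^T\tau\nu+4\pi i\,\nu^Tz),
\qquad\sigma\in\tfrac12\Z^g/\Z^g,
\]
have no common zero. Let $\mathcal B$ be the Poincar\'e bundle of the universal
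principally polarized abelian variety, restricted to the diagonal. For a suitable
finite level structure and a suitable even $k$, the $\theta_\sigma^k$ are sections of
$\mathcal B^k\otimes\lambda^{k/2}$. Their norm for the canonical metrics is the $k$-th
power of
\begin{equation}\label{eq:norm}
\|\theta_\sigma\|=(\det Y)^{1/4}\exp(-2\pi\,y^TY^{-1}y)\,|\theta_\sigma|,
\qquad Y=\im\tau,\quad y=\im z .
\end{equation}
Let $\M'\to\M_{g,n}$ be the corresponding level cover, and let $\widetilde\M'$ be the
normalization of $\widetilde\M$ in $\M'$. Evaluating the $\theta_\sigma^k$ at the
Abel--Jacobi image of $D=\sum a_ip_i$ gives a morphism
$\varphi_a\colon\M'\to\PP^{2^g-1}$.

\begin{proposition}\label{prop:semiample}
The morphism $\varphi_a$ extends to $\widetilde\M'$, and the pull-back of the
hyperplane class is $2k\,\Theta_a$.
\end{proposition}

\begin{proof}
The pull-back of $\mathcal B$ along the Abel--Jacobi section is isometric to the
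inverse of the Deligne pairing $\langle D,D\rangle$ \cite[Sections 3 and 4]{HJ}. The
marked sections are disjoint, so $\langle D,D\rangle^{-1}$ extends to $\Mb_{g,n}$ with
class $\sum a_i^2\psi_i$. The $\theta_\sigma^k$ thus give rational sections $s_\sigma$
on $\widetilde\M'$ of a line bundle $L$ of class $k(\sum a_i^2\psi_i+\lambda/2)$. We
must show that they generate $L(-2k[\vartheta_a])$.

Since $\widetilde\M'$ is normal, this can be checked on pointed smooth curves mapping
to it with generic point in $\M'$. Let $t$ be a local parameter at the chosen point.
Let $G$ be the dual graph of the fiber over $t=0$, and let $\ell_e$ be the order in
$t$ of the smoothing parameter of the node $e$. The claim is that
\begin{equation}\label{eq:order}
\min_\sigma\operatorname{ord}_t(s_\sigma)=2k\,\vartheta_a(\ell).
\end{equation}

By \cite[Theorem 2.2]{HJ}, the metric on a power of $\langle D,D\rangle$ extends
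continuously to the same power of $\langle D+\phi,D+\phi\rangle$. Here $\phi$ is a
vertical $\mathbb Q$-divisor on the regular semistable model that makes $D+\phi$
orthogonal to all components of the fiber. Its coefficients are the electrical
potential, so $D\cdot\phi=-\phi^2=2\En_a(\ell)$. The Hodge metric on $\lambda$ grows at
most like a power of $|\log|t||$. A local generator of $L$ therefore has norm
$|t|^{-2k\En_a(\ell)+o(1)}$, and \eqref{eq:order} is equivalent to
\begin{equation}\label{eq:growth}
\max_\sigma\|\theta_\sigma\|=|t|^{2\vartheta_a(\ell)-2\En_a(\ell)+o(1)}.
\end{equation}

Put $Q(w,w')=\sum\ell_ew_ew'_e$ and $Q(w)=Q(w,w)$. In a symplectic basis adapted to
the vanishing cycles we have $\Z^g=H_1(G,\Z)\oplus\Z^{g'}$, and the periods have the
form
\[
\tau=\frac{\log t}{2\pi i}\begin{pmatrix}Q&0\\0&0\end{pmatrix}+\tau_0(t),\qquad
z=\frac{\log t}{2\pi i}\begin{pmatrix}Q(w_0,\cdot)\\0\end{pmatrix}+z_0(t);
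\]
see \cite[Sections 3--5]{ABBF}. Here $w_0$ is an integral flow for $a$, the functions
$\tau_0,z_0$ are holomorphic at $0$, and the lower right block $\tau'$ of $\tau_0(0)$
has positive definite imaginary part.

Write $\nu=(c,\nu')$. The term of $\theta_\sigma$ indexed by $\nu$ is
$t^{Q(w_0+c)-Q(w_0)}$ times a unit, and $\theta_\sigma$ is a convergent Puiseux series
in $t$. As $c$ runs over $\frac12H_1(G,\Z)$, the flow $w_0+c$ runs over all
half-integral flows. So every $\theta_\sigma$ has order at least
$2\vartheta_a(\ell)-Q(w_0)$.

Choose $c$ that attains this bound. No other element $c_1$ of $c+H_1(G,\Z)$ attains
it, because $w_0+(c+c_1)/2$ would be a half-integral flow of smaller energy. For
$\sigma=(c,\sigma')$, the coefficient of $t^{2\vartheta_a(\ell)-Q(w_0)}$ in
$\theta_\sigma$ is therefore a non-zero multiple of $\theta_{\sigma'}(\tau',z')$, where
$z'$ does not depend on $\sigma'$. This is non-zero for some $\sigma'$, so the bound
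is the exact minimal order.

Finally, the exponential factor in \eqref{eq:norm} is $|t|^{Q(\bar w_0)+o(1)}$, where
$\bar w_0$ is the $Q$-orthogonal projection of $w_0$ to $H_1(G,\R)$. By Pythagoras,
$Q(\bar w_0)=Q(w_0)-2\En_a(\ell)$. Since $\det Y=|t|^{o(1)}$, this gives
\eqref{eq:growth}.
\end{proof}

For scalar momenta $a$, arbitrary momenta $B$ and $t\ge0$, we write $(\sqrt t\,a,B)$
for the momenta whose $i$-th entry is $(\sqrt t\,a_i,B_i)$.

\begin{theorem}\label{thm:alg}
The function $\Vol^{\alg}$ is a polynomial in the Gram matrix of the momenta, with
the following properties.
\begin{enumerate}[(i)]
\item $\Vol^{\alg}(a)\ge0$ for all momenta $a$.
\item If $n\ge2$ and $a_n=0$, then $\Vol^{\alg}(a)=0$.
\item If $a$ is scalar, then $\Vol^{\alg}(\sqrt t\,a,B)$ has degree less than $2^g$
in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b^1,\dots,b^q\in\Z^n$ be scalar momenta, and let
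$a=(\sqrt{t_1}\,b^1,\dots,\sqrt{t_q}\,b^q)$ with $t_j\ge0$. Apply Lemma \ref{lem:X} to
the functions $\sum_jt_j\vartheta_{mb^j}/m^2$, which converge to $\En_a$. Since
$\lambda/m^2\to0$, formula \eqref{eq:volX} gives
\[
\Vol^{\alg}(a)=\lim_{m\to\infty}\frac1{N!}\int_{\widetilde\M}
\Bigl(\sum_j\frac{t_j}{m^2}\,\Theta_{mb^j}\Bigr)^N,
\]
where the modification depends on $m$. By Proposition \ref{prop:semiample}, each
integral is a homogeneous polynomial of degree $N$ in the $t_j$, with non-negative
coefficients and of degree at most $2^g-1$ in each $t_j$. If $b^j_n=0$ for all $j$, then
the product of the maps $\varphi_{mb^j}$ on $\M'$ factors through a cover of
$\M_{g,n-1}$. Its image has dimension less than $N$, and the integral is zero. All
these properties pass to the limit.

The Gram matrices of momenta form the cone of positive semidefinite matrices with
row sums zero. We have shown that $\Vol^{\alg}$ is polynomial on each subcone spanned
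by finitely many matrices $bb^T$ with $b$ integral. These subcones form a directed
family with dense union, and $\Vol^{\alg}$ is continuous by Lemma \ref{lem:X}(b).
Hence it is a polynomial, and (i)--(iii) follow by density.
\end{proof}

\section{Rigidity}\label{sec:rigid}

Fix $g,r\ge1$. If a stable graph of type $(g,n)$ has a vertex $v$ of genus $g$, then
it is a tree whose other vertices have genus zero. Each flag at $v$ then determines a
\emph{branch}, which may be a single leg. We call a graph \emph{interior} if it has
such a vertex and each branch contains at most one fixed leg. All other graphs are
\emph{degenerate}; they are the ones that lie over the boundary of $\Mb_{g,r}$. This
section proves the following statement.

\begin{theorem}\label{thm:rigid}
Let $V$ be a positive weighting of type $(g,r)$, and let $d\in\R$. If
$V_G=d\,V_G^{\alg}$ for all degenerate graphs $G$, then $V=d\,V^{\alg}$.
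\end{theorem}

Put $W=V-d\,V^{\alg}$. This is a weighting that vanishes on degenerate graphs. Let
$W_n$ be its value on the graph with $n$ legs and no bounded edges. If $G$ is interior
with central vertex $v$, then (W3) and (W2) give
\begin{equation}\label{eq:tree}
W_G=W_{\val(v)}(x_v)\prod_{v'\ne v}V^{\alg}_{0,\val(v')}(x_{v'}),
\end{equation}
where the branch containing a fixed leg takes the place of that leg. It is therefore
enough to show that $W_n=0$ for all $n$.

\subsection{A universal formula}
We express $\Vol^W$ through a calculation that is uniform in the genus. For $h\ge2$,
let $Y_{h,n}\subseteq\Mb_{h,n}$ be the preimage of $\M_{h,r}$. It is proper over
$\M_{h,r}$, and it maps birationally onto the $(n-r)$-th fiber power of the universal
curve. Its boundary divisors $D_I$ are indexed by the sets $I$ of at least two legs, at
most one of which is fixed. Let $K_i$ be the pull-back of the relative canonical
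class at the $i$-th point of the fiber power, and let $\Delta_{ij}$ be the pull-back
of the locus where the points $i$ and $j$ coincide. Then
\[
K_i=\psi_i-\sum_{I\ni i}D_I,\qquad\Delta_{ij}=\sum_{I\ni i,j}D_I .
\]
We write $\kappa_j$ for the kappa classes pulled back from $\M_h$, so that
$\kappa_0=2h-2$.

Let $p$ be a polynomial in the $\psi_i$, the $D_I$ and $\kappa_1$. The usual rules for
tautological classes \cite{AC} express its push-forward to $\M_{h,r}$ by a polynomial
\[
\Pi(p)\in\R[\kappa_0,\kappa_1,\kappa_2,\dots,K_1,\dots,K_r]
\]
that does not depend on $h$. In any fixed degree, the classes
$\kappa_1,\kappa_2,\dots,K_1,\dots,K_r$ satisfy no relation in $H^*(\M_{h,r})$ for large
$h$ \cite{Mil,Lo}. So $\Pi(p)$ is unique, and it depends only on the classes that $p$
defines on $Y_{h,n}$ for large $h$.

For momenta $a$, put
\begin{equation}\label{eq:theta}
\theta(a)=\frac12\sum_i|a_i|^2\psi_i-\frac12\sum_I\Bigl|\sum_{i\in I}a_i\Bigr|^2D_I
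=\frac12\sum_i|a_i|^2K_i-\sum_{i<j}(a_i\cdot a_j)\Delta_{ij}.
\end{equation}
The scalar momenta with $a_i=1$, $a_j=-1$ and all other entries zero give
\[
\theta_{ij}=\tfrac12(K_i+K_j)+\Delta_{ij}.
\]

\begin{lemma}\label{lem:universal}
There is a linear form $\Lambda$ on $\R[\kappa_0,\kappa_1,\dots,K_1,\dots,K_r]$, supported
in degree $3g-3+r$ and satisfying $\Lambda(\kappa_0y)=(2g-2)\Lambda(y)$, with the
following property. If $\langle p\rangle_n=\Lambda(\Pi(p))$, then
\[
W_n(x)=\Bigl\langle\exp\sum_ix_i\psi_i\Bigr\rangle_n
\qquad\text{and}\qquad
\Vol^W(a)=\langle\exp\theta(a)\rangle_n .
\]
\end{lemma}

\begin{proof}
Consider the monomials $\psi^m$, for any $n\ge r$, with $m_j\ge2$ for every free leg
$j$, up to relabeling of the free legs. Put $\tilde\kappa_j=\kappa_j+\sum_{i\le r}K_i^j$.
By \cite{AC},
\[
\Pi(\psi^m)=\prod_{i\le r}K_i^{m_i}\cdot
\Bigl(\prod_{j>r}\tilde\kappa_{m_j-1}+\text{products of fewer }\tilde\kappa\text{'s}\Bigr).
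\]
These polynomials form a basis of $\R[\kappa_1,\kappa_2,\dots,K_1,\dots,K_r]$. Define
$\Lambda$ on this basis by the corresponding coefficients of the $W_n$, and extend it by
the rule for $\kappa_0$. The $\Pi(\psi^m)$ satisfy the string and dilaton equations in
the free legs, with $\kappa_0$ in place of $2g-2$. By (W1), the first formula then holds
for all coefficients.

The strata of $Y_{h,n}$ are indexed by the interior graphs, with the genus of the
central vertex changed to $h$. On these trees the flow is unique, and $[\En_a]$ is the
boundary term $\frac12\sum_I|\sum_{i\in I}a_i|^2D_I$ of \eqref{eq:theta}. The expansion of
Lemma \ref{lem:X}(a), which here needs no subdivision, gives
\[
\exp\theta(a)=\sum_{G\text{ interior}}\xi_{G*}\int\chi^a_G(u)
\exp\Bigl(\sum_\alpha x_\alpha\psi_\alpha\Bigr)du
\]
on $Y_{h,n}$. Push forward and apply $\Lambda$. The vertices of genus zero contribute the
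factors $V^{\alg}_{0,\val(v')}$, and the central vertex contributes $W_{\val(v)}$ by the
first formula. By \eqref{eq:tree}, the result is $\Vol^W(a)$.
\end{proof}

We will use the following projection formula. Let $\pi$ forget a free leg
$\star=n+1$, and let $p,q$ be polynomials in $\kappa_1$, the $K_i$ and the $\Delta_{ij}$,
where $p$ does not involve $\star$. Then
\[
\langle pq\rangle_{n+1}=\bigl\langle p\cdot(\pi_*q)|_{h=g}\bigr\rangle_n .
\]
Here $\pi_*q$ is computed on the fiber power, from
$\Delta_{i\star}^2=-K_i\Delta_{i\star}$, $K_\star\Delta_{i\star}=K_i\Delta_{i\star}$,
$\Delta_{i\star}\Delta_{j\star}=\Delta_{ij}\Delta_{i\star}$, $\pi_*\Delta_{i\star}=1$ and
$\pi_*K_\star^{j+1}=\kappa_j$.

\subsection{The change of sign}
The next lemma is the only place where the positivity of $V$ is used.

\begin{lemma}\label{lem:sign}
For all $n\ge r$, all scalar momenta $a$ and all momenta $B$, the polynomial
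\[
f(t)=\bigl\langle\exp(t\,\theta(a)+\theta(B))\bigr\rangle_n=\Vol^W(\sqrt t\,a,B)
\]
has degree at most $g$.
\end{lemma}

\begin{proof}
Add a free leg $\star=n+1$, and for $s\in\R$ put
\[
a_s=(a_1-s,a_2,\dots,a_n,s),\qquad B'=(B_1,\dots,B_n,0).
\]
Let $f_s(t)$ be the polynomial attached to $a_s$ and $B'$. By \eqref{eq:theta},
\[
\theta(a_s)=\theta(a)+sR+s^2\theta_{1\star},
\]
where $R$ is the sum of $-\sum_ia_i\Delta_{i\star}$ and a class that does not involve
$\star$. Since $\sum a_i=0$, we find
\[
\pi_*R=0,\qquad\pi_*R^2=-2\theta(a),\qquad\pi_*\theta_{1\star}=h .
\]
Hence $\pi_*\exp(tsR+ts^2\theta_{1\star})=s^2(ht-t^2\theta(a))+O(s^3)$, and the
projection formula yields
\begin{equation}\label{eq:key}
f_s(t)=s^2\bigl(g\,t\,f(t)-t^2f'(t)\bigr)+O(s^3).
\end{equation}

Suppose that $f$ has leading term $c\,t^k$ with $k>g$. Then the coefficient of $s^2$ in
\eqref{eq:key} has leading term $(g-k)\,c\,t^{k+1}$, which is not zero. For small
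$s\ne0$, the polynomial $f_s$ therefore has degree greater than $k$. After replacing
$(n,a,B)$ by $(n+1,a_s,B')$ finitely many times, we may assume that $k\ge2^g$.

Now use the identity $\Vol^V=d\Vol^{\alg}+\Vol^W$. By Theorem \ref{thm:alg}(iii), the
polynomial $\Vol^V(\sqrt t\,a,B)$ has leading term $c\,t^k$. It is non-negative for
$t\ge0$, so $c>0$.

Next consider the polynomial $F(t,s)=\Vol^V(\sqrt t\,a_s,B')$. It is non-negative for
$t\ge0$, and $F(t,0)=0$ by Theorem \ref{thm:alg}(ii) and \eqref{eq:key}. Its coefficient
of $s^2$ is thus non-negative for all $t\ge0$. By Theorem \ref{thm:alg}(iii) and
\eqref{eq:key}, this coefficient has leading term $(g-k)\,c\,t^{k+1}$. It follows that
$c<0$, a contradiction.
\end{proof}

\subsection{From heights to $\psi$ classes}

\begin{lemma}\label{lem:ideal}
Let $a\in\R^n$ be scalar momenta. Then $\langle\theta(a)^{g+1}p\rangle_n=0$ for every
polynomial $p$ in $\kappa_1$, the $K_i$ and the $\Delta_{ij}$.
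\end{lemma}

\begin{proof}
Let $J$ be the vector space of those $p$, with indices at most $n$, for which
$\langle\theta(a)^{g+1}pq\rangle_{n'}=0$ for all $n'\ge n$ and all polynomials $q$ in the
$\theta_{ij}$ with $i,j\le n'$. Here $a$ is extended by zeros. By Lemma \ref{lem:sign},
$\langle\theta(a)^{g+1}\exp\theta(B)\rangle_{n'}=0$ for all $B$. Every non-negative
combination of the $\theta_{ij}$ has the form $\theta(B)$, so $1\in J$.

Let $\star$ and $\diamond$ be two new free legs. Pushing forward along both of them, and
along $\star$ alone, gives respectively
\begin{equation}\label{eq:generate}
\pi_*\theta_{\star\diamond}^3=\frac{3h-1}2\,\kappa_1,\qquad
\pi_*\theta_{i\star}^2=hK_i+\frac14\kappa_1 .
\end{equation}
Since $3g-1$ and $g$ are non-zero, the projection formula shows that $J$ is stable under
multiplication by $\kappa_1$, and then by each $K_i$. By definition it is stable under
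multiplication by $\theta_{ij}$, and hence also by $\Delta_{ij}$. So $J$ contains every
polynomial.
\end{proof}

\begin{lemma}\label{lem:span}
The linear form $\Lambda$ is zero.
\end{lemma}

\begin{proof}
If $(g,r)=(1,1)$, then $\Lambda$ is determined by its values on $K_1$ and $\kappa_1$. Lemma
\ref{lem:ideal} and \eqref{eq:generate} give
$0=\langle\theta_{23}^3\rangle_3=\Lambda(\kappa_1)$ and
$0=\langle\theta_{12}^2\rangle_2=\Lambda(K_1+\kappa_1/4)$, so $\Lambda=0$.

In all other cases $3g-3+r\ge g+1$. Let $\Psi_n=\prod_{j=r+1}^n\psi_j$. Its restriction to
each $D_I$ is zero, because at least $|I|-1$ of its factors come from the factor
$\Mb_{0,|I|+1}$, which has dimension $|I|-2$. Moreover
\[
\Psi_n=\psi_n\cdot\pi^*\Psi_{n-1}=\Bigl(K_n+\sum_{i<n}\Delta_{in}\Bigr)\pi^*\Psi_{n-1}.
\]
The first equality is the comparison formula for $\psi$ classes. For the second, note
that $\psi_n$ and the class in parentheses differ by divisors $D_I$ with $n\in I$ and
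$|I|\ge3$, on which $\pi^*\Psi_{n-1}$ vanishes. Thus $\Psi_n$ is a polynomial in the $K_i$
and the $\Delta_{ij}$. Lemma \ref{lem:ideal} with $p=K^m\Psi_n$ gives
\begin{equation}\label{eq:psirel}
\Bigl\langle\Bigl(\sum_ia_i^2\psi_i\Bigr)^{g+1}\psi^m\,\Psi_n\Bigr\rangle_n=0
\end{equation}
for all exponents $m$ and all $a\in\R^n$ with $\sum a_i=0$.

The left side of \eqref{eq:psirel} is a form of degree $2g+2$ on $\R^n$ that is even in
each $a_i$. It therefore vanishes on all $2^{n-1}$ hyperplanes $\sum\pm a_i=0$. If
$2^{n-1}>2g+2$, it vanishes identically. For such $n$ we conclude that
$\langle\psi^m\Psi_n\rangle_n=0$ for every monomial $\psi^m$ of degree $3g-3+r$. The dilaton
equation has the non-zero factor $2g-2+n$, so the same holds for all $n\ge r$. These
numbers include the values of $\Lambda$ on the basis used in the proof of Lemma
\ref{lem:universal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
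By Lemmas \ref{lem:universal} and \ref{lem:span}, all the $W_n$ vanish. By
\eqref{eq:tree}, $W=0$.
\end{proof}

\section{Correspondence theorems in all genera}\label{sec:corr}

\begin{theorem}\label{thm:systems}
The algebraic system is the only descendant system $V$ with $\Vol^V_g(a)\ge0$ for all
$g\ge1$ and all momenta $a$.
\end{theorem}

\begin{proof}
The algebraic system has this property by Theorem \ref{thm:alg}(i). Let $V$ be any system
with this property. It agrees with $V^{\alg}$ in genus zero. Let $g\ge1$, suppose that the
two systems agree in all genera below $g$, and consider the weighting of type $(g,1)$
from Example \ref{ex:product}. For $r=1$, every vertex of a degenerate graph $G$ has genus
less than $g$, so $V_G=V^{\alg}_G$. Theorem \ref{thm:rigid} with $d=1$ shows that the
systems agree in genus $g$.
\end{proof}

\begin{theorem}\label{thm:weightings}
Let $g,r\ge1$. The algebraic weighting of type $(g,r)$ is nef, and every nef weighting
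$V$ of type $(g,r)$ and degree $d$ equals $d\,V^{\alg}$.
\end{theorem}

\begin{proof}
The Witten--Kontsevich numbers are non-negative, since the $\psi$ classes are nef. So the
local weightings of $V^{\alg}$ are non-negative multiples of algebraic weightings. They
are positive by Theorem \ref{thm:alg}(i).

For the second statement we use induction on $(g,r)$ in the lexicographic order. By
Theorem \ref{thm:rigid}, it suffices to prove $V_G=d\,V_G^{\alg}$ for degenerate $G$. We
do this by a second induction, on the number of vertices of $G$ of positive genus. If
there are none, the claim follows from (W3) and the definition of the degree. Otherwise
let $v$ be such a vertex.

Suppose first that $\gamma(v)<g$. The local weightings $V^{G,v,\mu}$ are nef and of
smaller type, so each is its degree times the algebraic weighting. Let $H$ be a trivalent
Mumford graph of type $(\gamma(v),\val(v))$. The degree of $V^{G,v,\mu}$ is the coefficient
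of $\mu$ in $V_{G[H]}$. Summing over $\mu$ gives
\begin{equation}\label{eq:replace}
V_G=V^{\alg}_{\gamma(v),\val(v)}(x_v)\,V_{G[H]} .
\end{equation}
The graph $G[H]$ is degenerate and has fewer vertices of positive genus. The claim for $G$
follows.

Suppose now that $\gamma(v)=g$. Both $V$ and $V^{\alg}$ satisfy (W2) and (W3), so we may
assume that each branch at $v$ without fixed legs is a single free leg. Let $G_0$ be the
graph obtained by deleting these legs. Each branch of $G_0$ at $v$ contains a fixed leg.
Since $G$ is degenerate, some branch contains two. Thus the valence $r_0$ of $v$ in $G_0$
satisfies $1\le r_0<r$, and the local weightings $V^{G_0,v,\mu}$ have the smaller type
$(g,r_0)$. We obtain \eqref{eq:replace} with $G_0[H]$ in place of $G[H]$, where $H$ is a
trivalent Mumford graph of type $(g,r_0)$, and we conclude as before.
\end{proof}

\end{document}
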